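\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\nacc}{nacc}

\title{Club guessing from a single gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Inamdar and Rinot proved that if $\lambda$ is a successor cardinal, then some $\lambda$-bounded $C$-sequence over $E^{\lambda^+}_\lambda$ guesses clubs stationarily often, and does so at points of cofinality $\lambda$.
We give a short proof that uses no earlier club guessing result. Among the $C$-sequences in a small elementary submodel, we take one whose gap around a fixed ordinal is lexicographically least, and check that it works.
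\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\lambda$ be a regular uncountable cardinal. Shelah discovered two senses in which a sequence indexed by $E^{\lambda^+}_\lambda$ can guess the clubs of $\lambda^+$, provably in \textsf{ZFC}. (The notation is explained in Subsection~\ref{notation}.) The first controls the cofinality of the correct guesses.

\begin{fact}[{\cite[Claim~2.4]{Sh365}}]\label{factcof}
Some $\lambda$-bounded $C$-sequence $\langle C_\delta\mid\delta\in E^{\lambda^+}_\lambda\rangle$ has the property that each club $D\s\lambda^+$ admits a $\delta$ with $\sup(\nacc(C_\delta)\cap D\cap E^{\lambda^+}_\lambda)=\delta$.
\end{fact}

The second controls their frequency.

\begin{fact}[{\cite[Claim~3.5]{Sh413}, \cite[Claim~3.3]{Sh572}}]\label{factns}
Some $\lambda$-bounded $C$-sequence $\langle C_\delta\mid\delta\in E^{\lambda^+}_\lambda\rangle$ has the property that each club $D\s\lambda^+$ admits a $\delta$ for which $\{\beta<\delta\mid\min(C_\delta\setminus(\beta+1))\in D\}$ is stationary in $\delta$.
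\end{fact}

The first main theorem of Inamdar and Rinot's paper \cite{IR} says that when $\lambda$ is a successor cardinal, the two features can be combined. Their proof has three stages.\footnote{Numbered references to \cite{IR} follow the preprint of July 2022.}
\begin{enumerate}[(1)]
\item Fact~\ref{factcof} is obtained by correcting a $C$-sequence $\omega$ many times \cite[Theorem~3.20 and Fact~3.25]{IR}.
\item A second recursion of length $\omega$ produces a coarser $C$-sequence, stationarily many of whose gaps contain a correct guess of the first \cite[Lemma~6.3]{IR}.
\item The candidates in each of these gaps are enumerated, and a third collection of counterexamples shows that some fixed index selects a correct one stationarily often \cite[Theorem~6.11]{IR}.
\end{enumerate}
We are not aware of another proof. For Fact~\ref{factns} alone, there is a short proof by D.~Soukup and L.~Soukup \cite{SS}, which consists of two successive recursions of length $\omega$.

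\subsection{The results}
The purpose of this note is to prove the Inamdar--Rinot theorem in a single stage.

\begin{mainthm}[Inamdar--Rinot {\cite[Theorem~A]{IR}}]\label{thma}
Let $\lambda$ be an infinite successor cardinal. Then some $\lambda$-bounded $C$-sequence $\langle C_\delta\mid\delta\in E^{\lambda^+}_\lambda\rangle$ has the property that each club $D\s\lambda^+$ admits a $\delta\in E^{\lambda^+}_\lambda$ for which
$$\{\beta<\delta\mid\min(C_\delta\setminus(\beta+1))\in D\cap E^{\lambda^+}_\lambda\}$$
is stationary in $\delta$.
\end{mainthm}

The idea is to fix ordinals $\gamma<\delta$ first, and only then choose the $C$-sequence. We choose it from a small model, pushing as far down as possible first the left end, and then the right end, of the gap of $C_\delta$ around $\gamma$. Minimality of the left end gives stationarity. Minimality of the right end gives both membership in the club and large cofinality. No intermediate guessing principle appears, and the only tools are the L\"owenheim--Skolem theorem and the basic properties of clubs.

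The individual moves come from earlier work. Passing from $\alpha$ to $\sup(D\cap\alpha)$, and adding points below ordinals of small cofinality, are Shelah's devices from the proof of Fact~\ref{factcof}. Stabilizing the left end of a gap by thinning, and then adding one point to each gap, occur in the proof of Fact~\ref{factns} in \cite{SS}, which is the argument closest to ours. Trying $\mu$ many candidates in parallel, where $\lambda=\mu^+$, comes from stage~(3) above. Our insertion operation is a variant of the operator $\Phi_f$ of \cite[Lemma~3.11]{IR}, which goes back to \cite{BR}. Finally, Clause~(3) of Lemma~\ref{gap} adapts the folklore analysis of the ordinal $\min(M\setminus\gamma)$ for an elementary submodel $M$. What this note adds is the observation that one lexicographic minimization does the work of all three stages.

The same lemma also yields \cite[Theorem~E]{IR}, on guessing consecutive points, with the extra conclusion that these points have cofinality $\lambda$. The results of \cite{IR} on coherent and on partitioned club guessing are not treated here.

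\subsection{Organization of this paper}
Section~\ref{secgap} contains the entire proof of Theorem~\ref{thma}. Section~\ref{secconsecutive} is a supplement that deals with consecutive points.

\subsection{Notation and conventions}\label{notation}
From now on, $\mu<\lambda<\kappa$ are infinite cardinals, of which $\lambda$ and $\kappa$ are regular. We write $E^\kappa_\lambda$ for the set of ordinals below $\kappa$ of cofinality $\lambda$, and likewise for $E^\kappa_{>\mu}$ and $E^\kappa_{\le\mu}$. We fix a stationary set $S\s E^\kappa_\lambda$.
For a set of ordinals $C$, let $\nacc(C)$ consist of those elements of $C$ that are not limit points of $C$.

A \emph{$\lambda$-bounded $C$-sequence over $S$} is a sequence $\vec C=\langle C_\delta\mid\delta\in S\rangle$ in which each $C_\delta$ is a club in $\delta$ of ordertype at most (hence exactly) $\lambda$. The set of all such sequences is denoted by $\mathcal C$.

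\section{Minimizing a gap}\label{secgap}
Theorem~\ref{thma} is the case $\lambda=\mu^+$, $\kappa=\lambda^+$, $S=E^\kappa_\lambda$ of the following result, since then $E^\kappa_{>\mu}=E^{\lambda^+}_\lambda$.

\begin{thm}\label{main}
There is a $\vec C\in\mathcal C$ such that each club $D\s\kappa$ admits a $\delta\in S$ for which
$\{\beta<\delta\mid\min(C_\delta\setminus(\beta+1))\in D\cap E^\kappa_{>\mu}\}$
is stationary in $\delta$.
\end{thm}

\subsection{Preliminaries}\label{prelim}
The set $\mathcal C$ is closed under two operations.
\begin{itemize}
\item \emph{Intersection.} If $\vec C,\vec E\in\mathcal C$, then $\langle C_\delta\cap E_\delta\mid\delta\in S\rangle\in\mathcal C$, because every $\delta\in S$ has uncountable cofinality.
\item \emph{Insertion.} If $\vec C\in\mathcal C$ and $f:S\times\kappa\to\kappa$, then $\vec C^f\in\mathcal C$, where
$$C^f_\delta:=C_\delta\cup\{f(\delta,\alpha)\mid\alpha\in C_\delta\ \&\ \sup(C_\delta\cap\alpha)<f(\delta,\alpha)<\alpha\}.$$
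Indeed, each gap of $C_\delta$ receives at most one point, so there are no new limit points, and proper initial segments still have size less than $\lambda$.
\end{itemize}

Fix an elementary submodel $N\prec H_{(2^\kappa)^+}$ of size $\mu$ with $\mu\cup\{\mu,\lambda,\kappa,S\}\s N$. The set $\mathcal C\cap N$ is nonempty, and either operation applied to elements of $N$ returns an element of $N$. As $|N|<\lambda<\kappa$,
$$D^*:=\bigcap\{D\in N\mid D\text{ is a club in }\kappa\}$$
is a club in $\kappa$, and for every $\delta\in S$,
$$\epsilon_\delta:=\sup\{\min(C_\delta)\mid\vec C\in\mathcal C\cap N\}<\delta.$$

\subsection{The proof}
\begin{lemma}\label{gap}
Suppose that $\delta\in S$, $\gamma\in D^*\cap E^\kappa_\lambda$ and $\epsilon_\delta<\gamma<\delta$. Then there are $\vec C\in\mathcal C\cap N$ and consecutive elements $\beta,\eta$ of $C_\delta$ with $\beta<\gamma\le\eta$ such that:
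\begin{enumerate}[(1)]
\item $\beta\in E_\delta$ for every $\vec E\in\mathcal C\cap N$;
\item $f(\delta,\eta)\notin[\gamma,\eta)$ for every function $f:S\times\kappa\to\kappa$ in $N$;
\item $\eta\in D^*\cap E^\kappa_{>\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $\vec C\in\mathcal C\cap N$, the set $C_\delta\cap\gamma$ is nonempty and has size less than $\lambda=\cf(\gamma)$. So it is bounded in $\gamma$, and since $C_\delta$ is closed, it has a maximum. Choose $\vec C\in\mathcal C\cap N$ for which the pair
$$\langle\beta,\eta\rangle:=\langle\max(C_\delta\cap\gamma),\ \min(C_\delta\setminus\gamma)\rangle$$
is lexicographically least.

(1) The intersection of $\vec C$ and $\vec E$ is in $\mathcal C\cap N$, and $\max(C_\delta\cap E_\delta\cap\gamma)\le\beta$. By minimality, equality holds, so $\beta\in E_\delta$.

(2) If $\gamma\le f(\delta,\eta)<\eta$, then $f(\delta,\eta)$ is the unique element of $C^f_\delta$ strictly between $\beta$ and $\eta$. So the pair associated with $\vec C^f\in\mathcal C\cap N$ is $\langle\beta,f(\delta,\eta)\rangle$, contradicting minimality.

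(3) This is clear if $\eta=\gamma$, so assume that $\gamma<\eta$.
Given a club $D\s\kappa$ in $N$, let $f(\delta',\alpha):=\sup(D\cap\alpha)$. As $\gamma\in D$, we have $\gamma\le f(\delta,\eta)\le\eta$. By Clause~(2), $\sup(D\cap\eta)=\eta$. Thus $\eta$ is a limit ordinal and belongs to $D^*$.

Next, fix in $N$ a sequence $\langle f_i:S\times\kappa\to\kappa\mid i<\mu\rangle$ such that $\{f_i(\delta',\alpha)\mid i<\mu\}$ is a cofinal subset of $\alpha$ whenever $\omega\le\cf(\alpha)\le\mu$. As $\mu\s N$, each $f_i$ is in $N$. By Clause~(2), no $f_i(\delta,\eta)$ lies in $[\gamma,\eta)$, and hence $\cf(\eta)>\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $D^*\cap E^\kappa_\lambda$ is unbounded in $\kappa$, it has a limit point $\delta$ in the stationary set $S$. Pick $\gamma\in D^*\cap E^\kappa_\lambda$ with $\epsilon_\delta<\gamma<\delta$, and let $\vec C,\beta,\eta$ be given by Lemma~\ref{gap}.

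Suppose that $\vec C$ is not as required. Then there are a club $D\s\kappa$ and, for each $\delta'\in S$, a club $E_{\delta'}\s C_{\delta'}$ in $\delta'$, such that
$$\min(C_{\delta'}\setminus(\alpha+1))\notin D\cap E^\kappa_{>\mu}\quad\text{for all }\delta'\in S\text{ and }\alpha\in E_{\delta'}.$$
Since $\vec C\in N$, elementarity lets us take both $D$ and $\vec E:=\langle E_{\delta'}\mid\delta'\in S\rangle\in\mathcal C$ in $N$. But then $\beta\in E_\delta$ by Clause~(1), while $\min(C_\delta\setminus(\beta+1))=\eta\in D\cap E^\kappa_{>\mu}$ by Clause~(3), contrary to the choice of $D$ and $\vec E$.
\end{proof}

\begin{remark}
Taking $\mu=\omega$ and $\kappa=\lambda^+$ recovers Fact~\ref{factns} for every regular uncountable $\lambda$. For a weakly inaccessible $\lambda$, Theorem~\ref{main} makes the cofinality of the correct guesses exceed any prescribed $\mu<\lambda$, but the argument does not show that it can be made equal to $\lambda$.
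\end{remark}

\section{Consecutive points}\label{secconsecutive}
Answering a question of Shelah, Asper\'o \cite{Asp} showed that \textsf{ZFC} does not prove the version of Fact~\ref{factns} in which the next two elements of $C_\delta$ must both lie in $D$. By \cite[Theorem~E]{IR}, for a successor cardinal $\lambda$, this version does follow from guessing at points of small cofinality. That result is contained in the case $\kappa=\lambda^+$, $S=E^\kappa_\lambda$, $n=2$ of the next theorem.

\begin{thm}\label{consecutive}
Suppose that $\lambda=\mu^+$, and that there is a $\vec B\in\mathcal C$ such that each club $D\s\kappa$ admits a $\delta\in S$ with $\sup(\nacc(B_\delta)\cap D\cap E^\kappa_{\le\mu})=\delta$.

Then for every positive integer $n$, there is a $\vec C\in\mathcal C$ such that each club $D\s\kappa$ admits a $\delta\in S$ for which
$$\{\beta<\delta\mid\text{the first }n\text{ elements of }C_\delta\setminus(\beta+1)\text{ are in }D\cap E^\kappa_{>\mu}\}$$
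is stationary in $\delta$.
\end{thm}
\begin{proof}
We keep the notation of Subsection~\ref{prelim}. By elementarity, we may assume that $\vec B\in N$. Applying the hypothesis to the club of limit points of $D^*\cap E^\kappa_\lambda$, we find $\delta\in S$ and $\zeta\in\nacc(B_\delta)\cap E^\kappa_{\le\mu}$ above $\epsilon_\delta$ such that
$$\Gamma:=\{\gamma\in D^*\cap E^\kappa_\lambda\mid\max\{\epsilon_\delta,\sup(B_\delta\cap\zeta)\}<\gamma<\zeta\}$$
is cofinal in $\zeta$. For each $\gamma\in\Gamma$, let $\vec C^\gamma,\beta_\gamma,\eta_\gamma$ be given by Lemma~\ref{gap}.

\begin{claim}
The ordinal $\beta_\gamma$ does not depend on $\gamma\in\Gamma$, and $\eta_\gamma<\zeta$ for every $\gamma\in\Gamma$.
\end{claim}
\begin{proof}
Put $e:=\bigcap\{E_\delta\mid\vec E\in\mathcal C\cap N\}$. By Lemma~\ref{gap}(1), $\beta_\gamma\in e\s C^\gamma_\delta$, so that $\beta_\gamma=\max(e\cap\gamma)$. As $e\s B_\delta$ and $B_\delta\cap[\gamma,\zeta)=\emptyset$, it follows that $\beta_\gamma=\max(e\cap\zeta)$.

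Since $\lambda=\mu^+$, there is in $N$ a sequence $\langle g_i:S\times\kappa\to\kappa\mid i<\mu\rangle$ such that $B_{\delta'}\cap\alpha\s\{g_i(\delta',\alpha)\mid i<\mu\}$ whenever $\alpha<\delta'\in S$. Each $g_i$ is in $N$. If $\zeta<\eta_\gamma$, then $g_i(\delta,\eta_\gamma)=\zeta\in[\gamma,\eta_\gamma)$ for some $i<\mu$, contradicting Lemma~\ref{gap}(2). Also $\zeta\neq\eta_\gamma$, since $\cf(\zeta)\le\mu<\cf(\eta_\gamma)$.
\end{proof}

Let $\beta$ be the common value of the $\beta_\gamma$'s. By the claim, we may pick $\gamma_1,\dots,\gamma_n\in\Gamma$ with $\eta_{\gamma_k}<\gamma_{k+1}$ for $1\le k<n$, so that $\eta_{\gamma_1}<\dots<\eta_{\gamma_n}$. For $\alpha<\delta'\in S$, write $s_k(\delta',\alpha):=\min(C^{\gamma_k}_{\delta'}\setminus(\alpha+1))$, and let
$$C_{\delta'}:=C^{\gamma_n}_{\delta'}\cup\{s_k(\delta',\alpha)\mid\alpha\in C^{\gamma_n}_{\delta'},\ 1\le k<n,\ s_k(\delta',\alpha)<s_n(\delta',\alpha)\}.$$
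The points contributed by $\alpha$ lie in the gap of $C^{\gamma_n}_{\delta'}$ that follows $\alpha$. So each gap receives finitely many points, and $\vec C\in\mathcal C$. Being definable from $\vec C^{\gamma_1},\dots,\vec C^{\gamma_n}$, the sequence $\vec C$ is in $N$. As $s_k(\delta,\beta)=\eta_{\gamma_k}$, the first $n$ elements of $C_\delta\setminus(\beta+1)$ are $\eta_{\gamma_1},\dots,\eta_{\gamma_n}$, and they are all in $D^*\cap E^\kappa_{>\mu}$.

If $\vec C$ were not as required, then $N$ would contain a club $D\s\kappa$ and an $\vec E\in\mathcal C$ such that, for all $\delta'\in S$ and $\alpha\in E_{\delta'}$, one of the first $n$ elements of $C_{\delta'}\setminus(\alpha+1)$ is outside $D\cap E^\kappa_{>\mu}$. This is impossible, since $\beta\in E_\delta$ and $D^*\s D$.
\end{proof}

\end{document}
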